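\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Weak approximation for representation varieties of surface groups}
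\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether representations of a closed surface group over finitely many completions of a number field $k$ can be approximated simultaneously by one representation over $k$. For $GL_n$ this follows from the rationality of the representation variety, which is not known for $SL_n$ or for general reductive groups.

We prove that the $SL_n$-representation variety satisfies weak approximation for every $n$, every number field and every genus $g\geq 2$. We prove the same for every split reductive group, and every simply connected or adjoint quasi-split group, when $g$ exceeds a constant depending only on the root system. For the split groups covered, every Zariski dense real representation is therefore a limit of rational ones, whichever component it lies in. The proof in large genus uses Bruhat coordinates to sweep out the representation variety by systems of forms of bounded degree in $g+1$ variables, to which the circle method applies.
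\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\pi$ be the fundamental group of a closed oriented surface of genus $g\geq 2$, and let $G$ be a nonabelian connected reductive group over a number field $k$. Denote by $\widetilde G$ the simply connected cover of the derived group of $G$. The commutator $[a,b]=aba^{-1}b^{-1}$ lifts canonically to a morphism $G\times G\to\widetilde G$. For a central element $z\in\widetilde G(k)$, consider the variety
\[
X_z=X_z(g,G):=\Big\{(a_1,b_1,\cdots,a_g,b_g)\in G^{2g}:\ \prod_{i=1}^g[a_i,b_i]=z\ \text{ in }\widetilde G\Big\}.
\]
If $G$ is simply connected, then $X_1=\Hom(\pi,G)$. In general, the varieties $X_z$ with $z\in\ker(\widetilde G\to G)$ are the geometrically irreducible components of $\Hom(\pi,G)$ that are defined over $k$. We are interested in the following question.

\begin{problem}[Weak approximation]\label{prob:WA}
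Let $S$ be a finite set of places of $k$, and let $X_z^{\sm}$ be the smooth locus of $X_z$. Is $X_z^{\sm}(k)$ dense in $\prod_{v\in S}X_z^{\sm}(k_v)$?
\end{problem}

For $k=\mathbb Q$ and $S=\{\infty\}$, this asks whether a real representation can be deformed slightly so as to have rational entries. Approximating the generators one at a time destroys the surface relation, so the question is a Diophantine one.

The first result of this kind is due to K.~Takeuchi \cite{Tak71}, who showed that Fuchsian representations can be approximated by representations in $SL_2(\mathbb Q)$. J.~Audibert and M.~Zshornack \cite{AZ23} used twist flows to prove the density of rational representations in the Hitchin components of $SL_n(\mathbb R)$, $Sp_{2n}(\mathbb R)$ and $G_2$ for $g\geq3$; see their paper also for $SL_n$ with $g=2$. These results concern one place and distinguished components.

For $G=GL_n$ and $z=1$, Problem \ref{prob:WA} is answered by the theorem of A.~Rapinchuk, V.~Benyash-Krivetz and V.~Chernousov \cite{RBC96} that $\Hom(\pi,GL_n)$ is a rational variety. For $SL_n$ they obtain only unirationality. A conjecture of J.-L.~Colliot-Th\'el\`ene \cite{CT03} then predicts that only a Brauer--Manin obstruction could prevent weak approximation on $\Hom(\pi,SL_n)$, but that conjecture is open. Recent work on integral points of character varieties \cite{CL25,OAI26} gives Zariski density after a field extension, and does not address approximation.

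\subsection*{Results}

Our first theorem solves Problem \ref{prob:WA} completely for $SL_n$.

\begin{theorem}\label{thm:SLn}
Let $k$ be a number field, $n\geq 2$, $g\geq 2$ and $z\in\mu_n(k)$. Then $X_z(g,SL_n)$ satisfies weak approximation. In particular, so does $\Hom(\pi,SL_n)$.
\end{theorem}

Our second theorem covers every Dynkin type.

\begin{theorem}\label{thm:large}
Let $G$ be quasi-split over a number field $k$, and assume that a maximal torus of a Borel subgroup of $G$ satisfies weak approximation. There is an integer $g_0$, depending only on the absolute root system of $G$, such that $X_z(g,G)$ satisfies weak approximation for all $g\geq g_0$ and all central $z\in\widetilde G(k)$.
\end{theorem}

The assumption on the torus holds if $G$ is split, simply connected or adjoint, because the torus is then rational.

\smallskip
\noindent\textbf{Note.} The constant $g_0$ comes from the circle method and is large. For groups other than $SL_n$ we prove nothing when $g<g_0$, and we do not treat groups that are not quasi-split. We also make no claim about the rationality of $X_z$.

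\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Let $G$ be split over $\mathbb Q$, and assume that $G=SL_n$ or $g\geq g_0$. Let $\rho:\pi\to G(\mathbb R)$ be a representation that fixes no nonzero vector of $\operatorname{Lie}\widetilde G$, for instance a Zariski dense one. Then $\rho$ is a limit of representations $\pi\to G(\mathbb Q)$.
\item Let $\rho_\infty:\pi\to SL_n(\mathbb R)$ be absolutely irreducible. For finitely many primes $p\nmid n$, let $\rho_p:\pi\to SL_n(\mathbb F_p)$ be absolutely irreducible. Then there are representations $\pi\to SL_n(\mathbb Q)$, arbitrarily close to $\rho_\infty$, that are integral at each of these primes and reduce to $\rho_p$.
\end{enumerate}
\end{corollary}

For example, if $\rho_\infty$ in (2) is a Hitchin representation, then the common lift of the $\rho_p$ is discrete and faithful \cite{Lab06}.

To prove Theorem \ref{thm:large}, we write each generator in the open Bruhat cell. The surface relation then splits into a \emph{face equation} with values in $G$ and a \emph{vertex equation} with values in a maximal unipotent subgroup $U$. The face equation describes local systems with unipotent monodromy at one puncture, and it can be solved rationally. This step adapts to quasi-split groups the Bruhat calculus that A.~Mellit \cite{Mel25} and T.~Su \cite{Su23} use to decompose character varieties of punctured surfaces into cells. The two equations are also close to the decorated local systems of \cite{FG06} and to the potentials of \cite{GS15}.

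The new step is to close the puncture. Each handle carries a $\Gm$-action that preserves the face equation. On an orbit of $\Gm^g$, the vertex equation becomes a system of $\dim U$ forms in $g+1$ variables, whose degrees do not depend on $g$. It is a Waring problem in $U$, of the kind studied in \cite{LN19}. We show that it is highly nonsingular, and solve it with the theorem of Browning--Heath-Brown \cite{BHB17} and Frei--Madritsch \cite{FM17}.

To prove Theorem \ref{thm:SLn}, we eliminate one column of one generator, as in \cite{RBC96}. What remains is a single norm equation over a rational base. For $n\geq3$ we show that its degenerations in codimension one cause no local obstruction, so that the fibration method of \cite{CSS87,Har94} applies. This fails for $n=2$, where we use Ch\^atelet surfaces instead.

\subsection*{Organization}

Section \ref{sec:setup} collects basic facts on representation varieties and Bruhat cells. In Section \ref{sec:coordinates} we introduce the two equations, solve the first, and study the forms that come from the second. Theorem \ref{thm:large} is proved in Section \ref{subsec:large}, and Theorem \ref{thm:SLn} in Sections \ref{subsec:SLn}--\ref{subsec:SL2}. Section \ref{subsec:consequences} deduces Corollary \ref{cor:main}, and Section \ref{subsec:further} describes what remains open. The input from the circle method is in Appendix \ref{app:forms}.

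\section{Setup}\label{sec:setup}

Throughout, $k$ is a number field with ring of integers $\cO$, and varieties are reduced.

\smallskip
\noindent\textbf{Convention.} A geometrically irreducible $k$-variety $Y$ \emph{satisfies weak approximation} if $Y^{\sm}(k)$ is dense in $\prod_{v\in S}Y^{\sm}(k_v)$ for every nonempty finite set $S$ of places.

\smallskip
By the implicit function theorem, the $k_v$-points of a nonempty Zariski open subset of $Y^{\sm}$ are dense in $Y^{\sm}(k_v)$. So weak approximation is a birational invariant, and the local points to be approximated may be assumed to lie in any given nonempty open subset.

\subsection{Representation varieties}

The following facts are known \cite{Li93,LS05,Gol84}. We recall the argument for the first.

\begin{lemma}\label{lem:basic}
The variety $X_z$ is geometrically irreducible. It is smooth at every tuple whose entries have no common nonzero fixed vector in $\operatorname{Lie}\widetilde G$.
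\end{lemma}

\begin{proof}
Over $\bar k$, the variety $X_z(g,G)$ is the image of the product of $X_z(g,\widetilde G)$ with a torus. So for irreducibility we may assume that $G$ is split, simply connected and almost simple. Frobenius' formula gives
\[
|X_z(\mathbb F_q)|=|G(\mathbb F_q)|^{2g-1}\sum_{\chi}\frac{\chi(z^{-1})}{\chi(1)^{2g-1}},
\]
where $\chi$ runs over the irreducible characters of $G(\mathbb F_q)$. The sum tends to $1$ as $q\to\infty$, because $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ by \cite[Thm.~1.1]{LS05}. Every component of $X_z$ has dimension at least $(2g-1)\dim G$, so the Lang--Weil estimate shows that there is exactly one.

By \cite{Gol84}, the cokernel of the differential of $\prod_i[a_i,b_i]:G^{2g}\to\widetilde G$ is dual to the space of fixed vectors. This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:large} when the derived group of $G$ is simply connected.
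\end{lemma}

\begin{proof}
Choose a central extension $1\to Z\to G^\sharp\to G\to1$ in which $Z$ is an induced torus and $G^\sharp$ has derived group $\widetilde G$ (a $z$-extension). The group $G^\sharp$ is quasi-split. Torsors under $Z$ are generically trivial, and $Z$ is rational. So the preimage of a maximal torus $T\subset G$ is birational to $T\times Z$, and $X_z(g,G^\sharp)$ is birational to $X_z(g,G)\times Z^{2g}$.
\end{proof}

\subsection{The open Bruhat cell}

From here until the end of Section \ref{subsec:large}, $G$ is as in Theorem \ref{thm:large}, and $\widetilde G$ is its derived group. Fix a Borel subgroup $B=TU$ over $k$, with opposite $B^-=TU^-$, and put $\widetilde T:=T\cap\widetilde G$.

Each simple relative root $\alpha$ determines a subgroup $G_\alpha\subset\widetilde G$ of $k$-rank one, with maximal torus $T_\alpha$ and unipotent subgroups $U_\alpha$ and $U_\alpha^-$. As $\widetilde G$ is simply connected, $\widetilde T=\prod_\alpha T_\alpha$. Let $\dot s_\alpha\in G_\alpha(k)$ lift the simple reflection $s_\alpha$. A general $u\in U_\alpha$ lies in $U_\alpha^-\tau_\alpha(u)\dot s_\alpha U_\alpha^-$ for a unique $\tau_\alpha(u)\in T_\alpha$. For a suitable choice of $\dot s_\alpha$, one of the following holds \cite[\S4.1]{BT84}.
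\begin{enumerate}
\item[(i)] $G_\alpha=R_{l/k}SL_2$. Then $U_\alpha=R_{l/k}\mathbb G_a$, $T_\alpha=R_{l/k}\Gm$, and $\tau_\alpha(y)=y$.
\item[(ii)] $G_\alpha=R_{l/k}SU_3$, for a quadratic extension $l'/l$. Then $U_\alpha$ consists of the pairs $(x,y)$ over $l'$ with $x\bar x=y+\bar y$. Moreover $T_\alpha=R_{l'/k}\Gm$, and $\tau_\alpha(x,y)=y$.
\end{enumerate}
In both cases $y$ is, up to sign, the upper right entry of the unipotent matrix.

Fix a reduced expression $s_{\alpha_1}\cdots s_{\alpha_\ell}$ for the longest element of the relative Weyl group, and put $\dot w:=\dot s_{\alpha_1}\cdots\dot s_{\alpha_\ell}$. The coset $T\dot w$ is stable under inversion, and the product of two of its elements lies in $T$. The open cell is
\[
\Omega:=U\cdot T\dot w\cdot U\cong U\times T\dot w\times U,
\]
and we write $\mu:\Omega\to T\dot w$ for the middle projection. A general $c\in U$ lies in $U^-\delta(c)U^-$ for a unique
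\[
\delta(c)=\tau(c)\dot w,\qquad \tau(c)\in\widetilde T .
\]
Conjugation by an element of $T\dot w$ exchanges $U$ and $U^-$. Hence, for such $c$ and all $m_1,m_2\in T\dot w$,
\begin{equation}\label{eq:mu}
m_1cm_2\in U\cdot m_1\delta(c)m_2\cdot U .
\end{equation}

\begin{lemma}\label{lem:tau}
The rational map $\tau:U\dashrightarrow\widetilde T$ is dominant. The generic fiber of
\[
U\times U\dashrightarrow\widetilde T,\qquad (c,c')\mapsto\tau(c)\tau(c'),
\]
is rational over $k(\widetilde T)$.
\end{lemma}

\begin{proof}
We use the factorization coordinates of \cite{Lus94}. Let $c=u_1\cdots u_\ell$, with $u_j\in U_{\alpha_j}$ general. The points $u_1\cdots u_jB^-$ of $G/B^-$ form a gallery of reduced type, which is determined by its endpoints. Since $U\cap B^-=1$, the element $c$ determines all the $u_j$. The dimensions agree, so multiplication $\prod_jU_{\alpha_j}\to U$ is birational.

Multiplying Bruhat cells along a reduced word gives $\delta(c)=\prod_j\tau_{\alpha_j}(u_j)\dot s_{\alpha_j}$. Thus
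\[
\tau(c)=\prod_{j=1}^{\ell}\Ad(\dot s_{\alpha_1}\cdots\dot s_{\alpha_{j-1}})\,\tau_{\alpha_j}(u_j).
\]
Each simple relative root $\alpha$ equals $s_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j)$ for exactly one index $j=j(\alpha)$. For this index, the conjugation above maps $T_{\alpha_j}$ isomorphically onto $T_\alpha$. Each $\tau_\alpha$ is dominant, and hence so is $\tau$.

Now treat the coordinates of $c$ and $c'$ whose index is not of the form $j(\alpha)$ as free parameters. Since $\widetilde T=\prod_\alpha T_\alpha$, it remains to show that $\tau_\alpha(u)\tau_\alpha(u')=t$ defines a rational variety for generic $t\in T_\alpha$. This is clear in case (i). In case (ii), write $u=(x,y)$ and $u'=(x',t/y)$, and put $x'':=x'y$. The equations become
\[
x\bar x=y+\bar y,\qquad x''\bar x''=t\bar y+\bar ty .
\]
As $t\neq\bar t$, these are two independent linear equations for $y$. So $(x,x'')$ are birational coordinates on the fiber.
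\end{proof}

\section{Bruhat coordinates on representation varieties}\label{sec:coordinates}

\subsection{The face equation and the vertex equation}

Suppose that all the generators lie in $\Omega$, and write
\[
a_i=u_im_iu_i',\qquad b_i=v_im_i'v_i',\qquad u_i,u_i',v_i,v_i'\in U,\quad m_i,m_i'\in T\dot w .
\]
With $u_{g+1}:=u_1$, define
\[
c_{i1}:=u_i'v_i,\qquad c_{i2}:=v_i'u_i'^{-1},\qquad c_{i3}:=u_i^{-1}v_i'^{-1},\qquad c_{i4}:=v_i^{-1}u_{i+1},
\]
and
\[
H_i:=m_i\,c_{i1}\,m_i'\,c_{i2}\,m_i^{-1}c_{i3}\,m_i'^{-1}.
\]
Direct multiplication gives
\[
[a_i,b_i]=u_i\,H_ic_{i4}\,u_{i+1}^{-1},\qquad u_{i+1}=u_i\,c_{i3}c_{i2}c_{i1}c_{i4}.
\]
So the surface relation becomes the \emph{face equation}
\begin{equation}\label{eq:face}
H_1c_{14}\,H_2c_{24}\cdots H_gc_{g4}=z,
\end{equation}
and the condition $u_{g+1}=u_1$ becomes the \emph{vertex equation}
\begin{equation}\label{eq:vertex}
\prod_{i=1}^gc_{i3}c_{i2}c_{i1}c_{i4}=1 .
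\end{equation}
Here and below, products are taken from left to right in increasing order of $i$. The names refer to the usual $4g$-gon, whose corners carry the elements $c_{ij}$.

\begin{definition}
Let $\cA\subset(T\dot w)^{2g}\times U^{4g}$ be the variety of tuples $(m_i,m_i',c_{ij})$ satisfying \eqref{eq:face}. Let $X'\subset\cA$ be the closed subvariety defined by \eqref{eq:vertex}.
\end{definition}

The element $u_1$ and the $c_{ij}$ determine all the $u_i,u_i',v_i,v_i'$, and \eqref{eq:vertex} is the only constraint in this reconstruction. Therefore
\begin{equation}\label{eq:chart}
X_z\cap\Omega^{2g}\cong U\times X'.
\end{equation}

\subsection{Solving the face equation}

Put $y_i:=c_{i3}c_{i1}$, and let $y:=(y_2,\cdots,y_g):\cA\to U^{g-1}$.

\begin{proposition}\label{prop:face}
There are an irreducible component $\cA_0$ of $\cA$ and a $k$-birational map
\[
\cA_0\dashrightarrow U^{g-1}\times T^{2g}\times\bA^N,
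\]
for some $N$, whose first coordinate is $y$. In particular, $\cA_0$ is geometrically irreducible and satisfies weak approximation.
\end{proposition}

\begin{proof}
Put $Q:=H_2c_{24}\cdots c_{g-1,4}H_g\in\widetilde G$. By repeated use of \eqref{eq:mu}, we have $Q\in\Omega$ for general values of the variables occurring in $Q$. Since $z$ is central, \eqref{eq:face} reads
\[
c_{g4}H_1c_{14}=zQ^{-1}.
\]
Where $Q\in\Omega$, this has a solution $(c_{g4},c_{14})$ if and only if $H_1\in\Omega$ and
\begin{equation}\label{eq:torus}
\mu(H_1)=z\,\mu(Q)^{-1},
\end{equation}
and the solution is then unique.

We compute $\mu(H_1)$, dropping the handle index $1$ from the notation. By \eqref{eq:mu},
\[
mc_1m'\in U\cdot m\delta(c_1)m'\cdot e_1,
\]
where $e_1\in U$ is a rational function of $m,m',c_1$. Put $c_2':=e_1c_2$. By \eqref{eq:mu} again,
\[
mc_1m'c_2m^{-1}\in U\cdot m\delta(c_1)m'\delta(c_2')m^{-1}\cdot e_2,
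\]
where $e_2\in U$ is a rational function of $m,m',c_1,c_2$. Put $c_3':=e_2c_3$. The substitution $(c_2,c_3)\mapsto(c_2',c_3')$ is birational, and
\[
\mu(H_1)=m\,\delta(c_1)\,m'\,\delta(c_2')\,m^{-1}\delta(c_3')\,m'^{-1}
=m\,\tau(c_1)\tau(c_2')\tau(c_3')\,\dot wm'\dot wm^{-1}\dot wm'^{-1}.
\]
The second equality holds because $\dot wm'$ and $\dot wm^{-1}$ lie in $T$. So \eqref{eq:torus} takes the form
\[
\tau(c_1)\tau(c_2')=t,
\]
where $t\in T$ is a rational function of $m,m',c_3'$ and the variables of $Q$. Projecting to $G/\widetilde G$ shows that $t$ takes values in $\widetilde T$. It is dominant onto $\widetilde T$, because of the factor $\tau(c_3')^{-1}$.

By Lemma \ref{lem:tau}, an open subset of the space of pairs $(c_1,c_2')$ is isomorphic over $\widetilde T$ to an open subset of $\widetilde T\times\bA^{N'}$. Hence a nonempty open subset of $\cA$ is isomorphic to an open subset of the space with coordinates $m,m',c_3'$, the variables of $Q$, and $\bA^{N'}$. Let $\cA_0$ be its closure. For $i\geq2$, we may replace the coordinate $c_{i3}$ by $y_i$. This gives the required map.
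\end{proof}

\subsection{Rescaling the handles}

Let $\lambda:\Gm\to\widetilde T$ be the sum of the positive absolute coroots. It is defined over $k$, and
\begin{equation}\label{eq:invert}
m\,\lambda(\sigma)^{-1}=\lambda(\sigma)\,m\qquad\text{for all }m\in T\dot w .
\end{equation}
It grades $\fu:=\operatorname{Lie}U$ as $\fu=\bigoplus_{d=2}^{D}\fu_d$, where a root has weight twice its height. Put $r:=\dim U$. For $c\in U$, write $c^\sigma:=\lambda(\sigma)c\lambda(\sigma)^{-1}$. This is polynomial in $\sigma$, with $c^0=1$.

Let $(\sigma_1,\cdots,\sigma_g)\in\Gm^g$ act on the coordinates by
\[
m_i\mapsto\lambda(\sigma_i)m_i,\qquad m_i'\mapsto\lambda(\sigma_i)m_i',\qquad c_{i1}\mapsto c_{i1}^{\sigma_i},\qquad c_{i3}\mapsto c_{i3}^{\sigma_i},
\]
leaving $c_{i2}$ and $c_{i4}$ fixed.

\begin{lemma}\label{lem:action}
This action fixes each $H_i$. Hence it preserves $\cA$ and $\cA_0$.
\end{lemma}

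\begin{proof}
Write $\lambda$ for $\lambda(\sigma_i)$, and drop the index $i$. By \eqref{eq:invert}, the transform of $H$ is
\[
(m\lambda^{-1})(\lambda c_1\lambda^{-1})(\lambda m')\,c_2\,(m^{-1}\lambda^{-1})(\lambda c_3\lambda^{-1})(\lambda m'^{-1})=H .
\]
The component $\cA_0$ is preserved because $\Gm^g$ is connected.
\end{proof}

The action does not preserve the vertex equation. For $x\in\cA$, define a polynomial map
\[
F_x:\bA^{g+1}\to\fu,\qquad
F_x(\sigma_0,\cdots,\sigma_g):=\log\prod_{i=1}^gc_{i3}^{\sigma_i}\,c_{i2}^{\sigma_0}\,c_{i1}^{\sigma_i}\,c_{i4}^{\sigma_0}.
\]
By construction, for $\sigma\in\Gm^g$,
\begin{equation}\label{eq:orbit}
\sigma\cdot x\in X'\quad\Longleftrightarrow\quad F_x(1,\sigma)=0 .
\end{equation}
Multiplying all the variables by $t$ conjugates the product by $\lambda(t)$. So the component $F_{x,d}$ of $F_x$ in $\fu_d$ is homogeneous of degree $d$. After choosing a $k$-basis of each $\fu_d$, we may regard $F_x$ as a system of $r$ forms of degrees between $2$ and $D$.

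\begin{example}
For $G=SL_2$, identify $U$ with $\mathbb G_a$. Then $F_x$ is the diagonal quadratic form
\[
\sigma_0^2\sum_{i=1}^g(c_{i2}+c_{i4})+\sum_{i=1}^g\sigma_i^2\,(c_{i1}+c_{i3}).
\]
\end{example}

\begin{definition}\label{def:regular}
Let $F$ be a system of forms in $s$ variables, and let $F_d$ be the subsystem of forms of degree $d$. Denote by $Z_d\subset\bA^s$ the cone on which the Jacobian matrix of $F_d$ does not have full row rank. We call $F$ \emph{$C$-regular} if $\codim Z_d\geq C$ for every degree $d$ that occurs. A zero of $F$ is \emph{nonsingular} if the Jacobian matrix of the whole system has full row rank there.
\end{definition}

If the restriction of $F_d$ to a linear subspace $\Lambda$ is $C$-regular, then so is $F_d$. Indeed, $Z_d\cap\Lambda$ is contained in the corresponding cone for the restriction. Since $Z_d$ is a cone, $\codim Z_d\geq\codim_\Lambda(Z_d\cap\Lambda)$.

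\begin{proposition}\label{prop:forms}
Let $C\geq2$ and $g\geq Cr+1$. There is a nonempty smooth $\Gm^g$-invariant open subset $\cA^*\subset\cA$, defined over $k$ and contained in $\cA_0$, such that:
\begin{enumerate}
\item $F_x$ is $C$-regular for all $x\in\cA^*$;
\item for each place $v$, there is a point $x\in\cA^*(k_v)$ such that $F_x$ has a nonsingular zero over $k_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the subspace $\Lambda:=\{\sigma_0=\sigma_1=0\}$, we have
\begin{equation}\label{eq:restricted}
F_x|_\Lambda=\log\prod_{i=2}^gy_i^{\sigma_i}.
\end{equation}
This depends only on $y(x)\in U^{g-1}$.

\noindent\textbf{(1)} By semicontinuity of the dimension of cones, the set of $y\in U^{g-1}$ for which \eqref{eq:restricted} is $C$-regular is open. We check over $\bar k$ that it is nonempty. Choose disjoint subsets $I_\beta\subset\{2,\cdots,g\}$ of size $C$, one for each positive root $\beta$. Put $y_i:=\exp(e_\beta)$ for $i\in I_\beta$, where $e_\beta$ is a root vector, and $y_i:=1$ otherwise.

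Fix $d$, and set to zero all the variables except those attached to roots of weight $d$. Commutators of elements of $\fu_d$ have weight greater than $d$. So the degree $d$ part of \eqref{eq:restricted} becomes
\[
\sum_{e_\beta\in\fu_d}\Big(\sum_{i\in I_\beta}\sigma_i^d\Big)e_\beta .
\]
Its Jacobian matrix drops rank exactly where all the variables in some $I_\beta$ vanish. This locus has codimension $C$, as required.

Since $y:\cA_0\to U^{g-1}$ is dominant, $F_x$ is $C$-regular for general $x\in\cA_0$. Let $\cA^*$ be the set of smooth points $x$ of $\cA$ that lie on $\cA_0$ and for which $F_x$ is $C$-regular. It is open and nonempty. It is invariant because $F_{\sigma\cdot x}$ is obtained from $F_x$ by rescaling the variables.

\noindent\textbf{(2)} Let $e_1,\cdots,e_r$ be a $k$-basis of $\fu$ with $e_j\in\fu_{d_j}$. Put $y_{2j}:=\exp(e_j)$ and $y_{2j+1}:=\exp(-e_j)$, and let the remaining $y_i$ be $1$. Then \eqref{eq:restricted} becomes
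\[
\log\prod_{j=1}^r\exp\big((\sigma_{2j}^{d_j}-\sigma_{2j+1}^{d_j})e_j\big),
\]
which has a nonsingular zero at $\sigma_2=\cdots=\sigma_g=1$. A nonsingular zero persists for all nearby $y\in U(k_v)^{g-1}$. By Proposition \ref{prop:face}, the image of $\cA^*(k_v)$ in $U(k_v)^{g-1}$ is dense. Finally, a nonsingular zero of $F_x|_\Lambda$ is a nonsingular zero of $F_x$.
\end{proof}

\section{Weak approximation}\label{sec:WA}

\subsection{Quasi-split groups in large genus}\label{subsec:large}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We make the reduction of Lemma \ref{lem:reduction}. Let $C=C(D,r)$ be the constant of Proposition \ref{prop:circle}, and put $g_0:=Cr+1$. This depends only on the absolute root system. Let $g\geq g_0$, and let $\cA^*$ be as in Proposition \ref{prop:forms}.

\smallskip
\noindent\textbf{Step 1.} Consider the open subset of $X'$ given by
\[
X'':=\{x\in X'\cap\cA^*:\ (1,\cdots,1)\text{ is a nonsingular zero of }F_x\}.
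\]
It is nonempty. Indeed, take any $x\in\cA^*(\bar k)$. By Proposition \ref{prop:circle}(1), $F_x$ has a nonsingular zero $(1,\sigma)$ with $\sigma\in\Gm^g$, and then $\sigma\cdot x\in X''$ by \eqref{eq:orbit}.

By \eqref{eq:chart} and Lemma \ref{lem:basic}, $U\times X''$ is a dense open subset of $X_z$. As $U$ is an affine space, it suffices to approximate given points $x_v\in X''(k_v)$, for $v$ in a nonempty finite set $S$, by a point of $X'(k)$.

\smallskip
\noindent\textbf{Step 2.} For each archimedean place $v\notin S$, choose $x_v\in\cA^*(k_v)$ as in Proposition \ref{prop:forms}(2). By Proposition \ref{prop:face}, there is a point $x\in\cA^*(k)$ as close as we like to all the $x_v$. This point satisfies the face equation, but not necessarily the vertex equation.

The system $F_x$ is $C$-regular and has coefficients in $k$. By the implicit function theorem, it has a nonsingular zero close to $(1,\cdots,1)$ at each $v\in S$, and some nonsingular zero at each archimedean place.

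\smallskip
\noindent\textbf{Step 3.} By Proposition \ref{prop:circle}(3), $F_x$ has a zero in $\mathbb P^g(k)$ that is close to $[1:\cdots:1]$ at all $v\in S$. Its coordinates are then nonzero, so it can be written as $(1,\sigma)$ with $\sigma\in(k^\times)^g$. By \eqref{eq:orbit}, the point $\sigma\cdot x$ lies in $X'(k)$. It is close to $x_v$ for every $v\in S$.
\end{proof}

\subsection{The group $SL_n$ for $n\geq3$}\label{subsec:SLn}

From now on $G=SL_n$, and $g\geq 2$ is arbitrary. Put $(a,b):=(a_1,b_1)$ and $h:=z^{-1}\prod_{i\geq2}[a_i,b_i]$. The surface relation says that $(a,b)$ lies in
\[
Y_h:=\{(a,b)\in SL_n^2:\ bab^{-1}=ha\}.
\]
We use two known results.
\begin{itemize}
\item A nonscalar element of $SL_n(k)$ is a commutator in $SL_n(k)$ \cite{Tho61}.
\item If $E/k$ is a field extension of degree $n$ whose Galois closure has group $S_n$, then torsors under the norm one torus $R^1_{E/k}\Gm$ satisfy the Hasse principle and weak approximation. This is due to Kunyavskii and Voskresenskii; see \cite{Vos88}.
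\end{itemize}

In this subsection $n\geq3$. Write $a=(x\,|\,M)$, where $x$ is the first column and $M$ is an $n\times(n-1)$ matrix. Let $\chi_a(t):=\det(t-a)$. The conditions
\begin{equation}\label{eq:linear}
\chi_a=\chi_{ha},\qquad\det a=1
\end{equation}
form a system $Lx=c$ of $n$ linear equations for $x$. Its coefficients are regular functions of $(M,h)$ on
\[
\cP:=\bA^{n(n-1)}\times SL_n,
\]
defined over $\mathbb Z$. Put $\Delta:=\det L$ and $\nu:=\adj(L)c$. Where $\Delta\neq0$, the unique solution is $x=\nu/\Delta$, so $a$ becomes a function of $(M,h)$.

Let $\cP^\circ\subset\cP$ be the open subset where $\Delta\neq0$ and $\chi_a$ is separable. For a point of $\cP^\circ$ over a field $K\supset k$, put
\[
B_{M,h}:=\{b\in SL_n:\ bab^{-1}=ha\}.
\]
Choose $b_0\in GL_n(K)$ with $b_0ab_0^{-1}=ha$, and put $E:=K[a]$. Writing $b=b_0e$ identifies $B_{M,h}$ with the variety
\begin{equation}\label{eq:norm}
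N_{E/K}(e)=(\det b_0)^{-1}.
\end{equation}
These torsors under norm one tori form a smooth family over $\cP^\circ$.

\begin{lemma}\label{lem:codim}
The function $\Delta$ is not identically zero. There is a closed subset $Z\subset\cP$ of codimension at least $2$ such that every geometric point outside $Z$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\Delta\neq0$, both $a$ and $ha$ have a cyclic vector, and $\chi_a$ has a simple root;
\item[(b)] $\Delta=0$, and the first entry $\nu_1$ of $\nu$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\bar k$.

\smallskip
\noindent\textbf{Step 1.} We compute $\ker L$. We may assume that $M$ has rank $n-1$, as this fails only in codimension $2$. Let $J$ consist of the last $n-1$ columns of the identity matrix. A vector $x$ lies in $\ker L$ if and only if
\[
\det(x\,|\,M)=0,\qquad\det(x\,|\,tJ-M)=\det(hx\,|\,tJ-hM).
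\]
The first condition says that $x=M\xi$ for a unique $\xi\in\bar k^{n-1}$. Let $\varphi$ be the first row of $M$, and let $N$ be the remaining square block. A column operation gives
\[
\det(M\xi\,|\,tJ-M)=t\det(J\xi\,|\,tJ-M)=t\,\psi_M(\xi),\qquad\psi_M(\xi):=\varphi\adj(t-N)\,\xi .
\]
Here $\psi_M$ is a linear map from $\bar k^{n-1}$ to the polynomials of degree at most $n-2$. Thus
\[
\ker L\cong\ker(\psi_M-\psi_{hM}).
\]
The first entry $\varphi\xi$ of $x$ is the coefficient of $t^{n-2}$ in $\psi_M(\xi)$.

\smallskip
\noindent\textbf{Step 2.} We claim that $\Delta\neq0$, and that at a general point of each component of $\{\Delta=0\}$, the kernel of $L$ is a line spanned by a vector with nonzero first entry.

Let $\psi$ be an invertible linear map as above, and let $q$ be a monic polynomial of degree $n-1$. There is exactly one $M$ with $\psi_M=\psi$ and $\det(t-N)=q$. Namely, $\varphi\xi$ is the coefficient of $t^{n-2}$ in $\psi(\xi)$, and $\psi(N\xi)=t\psi(\xi)-(\varphi\xi)q$. Such an $M$ has rank $n-1$. Also, $SL_n$ acts transitively on the matrices of rank $n-1$, with connected stabilizers.

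So, on the open set where $\psi_M$ and $\psi_{hM}$ are invertible, the map $(M,h)\mapsto(\psi_M,\psi_{hM})$ is a smooth surjection with irreducible fibers onto the space of pairs $(\psi,\psi')$ of invertible maps. On this open set, $\{\Delta=0\}$ is the preimage of the irreducible hypersurface $\det(\psi-\psi')=0$. At a general point of that hypersurface, $\ker(\psi-\psi')$ is a line, and its image under $\psi$ is spanned by a polynomial of degree exactly $n-2$.

There are no other components. At a general point of a component of $\{\det\psi_M=0\}$, the matrix $M$ has rank $n-1$ and $hM$ is general, so $\psi_M-\psi_{hM}$ is invertible. The divisor $\{\det\psi_{hM}=0\}$ is symmetric to this one under $(M,h)\mapsto(hM,h^{-1})$. The claim follows.

\smallskip
\noindent\textbf{Step 3.} The map $(a,h)\mapsto(a,ha)$ identifies the variety of all solutions of \eqref{eq:linear} with the fiber product
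\[
W:=SL_n\times_{\bA^{n-1}}SL_n
\]
over the space of characteristic polynomials. The map $SL_n\to\bA^{n-1}$ is flat with irreducible fibers. In each fiber, the matrices without a cyclic vector have codimension at least $2$. Hence $W$ is irreducible. Since $n\geq3$, the polynomials without a simple root have codimension at least $2$ in $\bA^{n-1}$. As $\{\Delta\neq0\}$ is isomorphic to an open subset of $W$, condition (a) holds there outside codimension $2$.

Suppose that $Lx=c$ were solvable at the general point of $\{\Delta=0\}$. The solutions over this divisor would form a subvariety of $W$ of dimension $\dim\cP=\dim W$, contradicting irreducibility. So at this point $L$ has corank one and $c\notin\operatorname{im}L$. It follows that $\nu=\adj(L)c$ spans $\ker L$. By Step 2, $\nu_1\neq0$ there, so (b) holds outside codimension $2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $v$ be a finite place, and let $(M,h)\in\cP(\cO_v)\cap\cP^\circ(k_v)$. If the reduction of $(M,h)$ satisfies (a) or (b) of Lemma \ref{lem:codim}, then $B_{M,h}(k_v)\neq\emptyset$.
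\end{lemma}

\begin{proof}
In case (a), the matrices $a$ and $ha$ are integral. Lifting cyclic vectors, we see that both are conjugate under $GL_n(\cO_v)$ to the same companion matrix. So we may take $\det b_0$ to be a unit. The reduction of $\chi_a$ has an irreducible factor of multiplicity one. By Hensel's lemma, $E$ has a factor that is an unramified extension of $k_v$. Hence every unit is a norm from $E$, and \eqref{eq:norm} is solvable.

In case (b), the trace of $a$ has valuation $-v(\Delta)<0$. Every coefficient of $\chi_a$ is affine linear in $x$ with integral coefficients, so it has valuation at least $-v(\Delta)$. The Newton polygon of $\chi_a$ therefore has a segment of length one. Hence $k_v$ is a factor of $E$, and every element of $k_v^\times$ is a norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SLn} for $n\geq3$]
The generic fiber $Y_h$ of the commutator map is birational to a torsor under a torus over an open subset of $\bA^{n(n-1)}$. So it is geometrically irreducible. It follows that the map $h:SL_n^{2g-2}\to SL_n$ is dominant, with geometrically irreducible generic fiber.

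The generic fiber of $W\to\bA^{n-1}$ is also geometrically irreducible. So $\chi_a$ has Galois group $S_n$ over $k(W)=k(\cP)$, and hence also over the function field of $\bA^{n(n-1)}\times SL_n^{2g-2}$.

Let $\rho_v\in X_z^{\sm}(k_v)$ be given for $v\in S$. We may assume that these points lie over $\cP^\circ$.

\smallskip
\noindent\textbf{Step 1.} The variety $\bA^{n(n-1)}\times SL_n^{2g-2}$ is rational. By Hilbert's irreducibility theorem with approximation \cite{Eke90}, it has a $k$-point $(M_0,a_2,\cdots,b_g)$, close to the images of the $\rho_v$, at which $\chi_a$ has Galois group $S_n$. We may also impose the following conditions, which hold on a nonempty Zariski open subset:
\begin{itemize}
\item $h$ is nonscalar, and $Y_h$ is smooth and geometrically irreducible;
\item $(M_0,h)\in\cP^\circ\setminus Z$;
\item $Z_h:=\{M:(M,h)\in Z\}$ has codimension at least $2$ in $\bA^{n(n-1)}$.
\end{itemize}
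We now fix $a_2,\cdots,b_g$, and write $B_M:=B_{M,h}$. For $v\in S$ and $M$ close to $M_0$, the variety $B_M$ has a $k_v$-point close to the coordinate $b$ of $\rho_v$, by smoothness of the family.

\smallskip
\noindent\textbf{Step 2.} Let $S'$ be the set of places at which $B_{M_0}$ has no local point. It is finite and disjoint from $S$. Since $h$ is a commutator, $Y_h(k)\neq\emptyset$, and so $Y_h(k_v)$ is Zariski dense in $Y_h$. Hence, for each $v\in S'$, there is a point $(M_v,h)\in\cP^\circ(k_v)$ with $B_{M_v}(k_v)\neq\emptyset$.

Choose a $k$-point $M_1\neq M_0$ so close to the $M_v$ that $B_{M_1}(k_v)\neq\emptyset$ for all $v\in S'$. As $Z_h$ has codimension at least $2$, we may also require that the affine line
\[
M(s):=M_0+s(M_1-M_0)
\]
misses $Z_h$. Every geometric point of this line satisfies (a) or (b). These are constructible conditions, so the same is true modulo all but finitely many primes.

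Choose a finite set of places $S_1\supset S\cup S'$ that contains the archimedean places, these exceptional primes, and the primes at which $M_0$, $M_1$ or $h$ is not integral. By Chebotarev's theorem, we may assume that every conjugacy class of $S_n$ is the Frobenius class of $\chi_a$, at the point $M_0$, for some prime in $S_1\setminus S'$.

By Tsen's theorem, the norm equation \eqref{eq:norm} for $M(s)$ has a solution over $k'(s)$, for some finite extension $k'/k$. Choose a finite place $v_0\notin S_1$ that splits completely in $k'$. Then $B_{M(s)}(k_{v_0})\neq\emptyset$ for all but finitely many $s\in k$.

\smallskip
\noindent\textbf{Step 3.} By strong approximation for $\bA^1$, there is an element $s\in k$, outside this finite set, which is
\begin{itemize}
\item close to $0$ at the places of $S_1\setminus S'$,
\item close to $1$ at the places of $S'$, and
\item integral outside $S_1\cup\{v_0\}$.
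\end{itemize}
The torsor $B_{M(s)}$ has a point over every completion of $k$. At the places of $S_1$ this holds by continuity, at $v_0$ by Step 2, and elsewhere by Lemma \ref{lem:local}.

By Krasner's lemma, the Galois group of $\chi_a$ at $M(s)$ meets every conjugacy class of $S_n$, so it equals $S_n$. Hence $B_{M(s)}$ has a $k$-point $b$ approximating the given local points at $S$. The tuple $(a,b,a_2,\cdots,b_g)$ is the required point of $X_z(k)$.
\end{proof}

\subsection{The group $SL_2$}\label{subsec:SL2}

For $n=2$, Lemma \ref{lem:codim} fails along the divisors $\Tr a=\pm2$. The threefolds $Y_h$ are then of the type studied in \cite{CCS80}. We deduce what we need from the following theorem.

\begin{theorem}[{\cite[Thm.~8.11]{CSS87}, \cite[Prop.~7.1.1]{Sko01}}]\label{thm:chatelet}
Let $V$ be a smooth projective model of the surface $u^2-du'^2=P(x)$, where $d\in k^\times$ and $P\in k[x]$ is separable of degree $4$. Then $V(k)$ is dense in the set of adelic points orthogonal to $\operatorname{Br}V$. The group $\operatorname{Br}V$ is generated by $\operatorname{Br}k$ and the classes $(d,P_1(x))$, where $P_1\in k[x]$ runs over the divisors of $P$ of even degree.
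\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:SLn} for $n=2$]
Put $\theta:=\Tr h$. Given general local points of $X_z$, we first approximate $(a_2,\cdots,b_g)$ by a $k$-point for which $Y_h$ is smooth, $\theta\neq\pm2$, and $\theta+2$ is not a square in $k$. The last condition can be imposed at one additional finite place, because $h$ takes every nonscalar value in $SL_2(k)$. By the implicit function theorem, $Y_h$ has local points close to the given ones. It remains to approximate these by a point of $Y_h(k)$.

The traces $(x,x',x''):=(\Tr a,\Tr b,\Tr ab)$ map $Y_h$ to the cubic surface
\[
x^2+x'^2+x''^2-xx'x''-2=\theta .
\]
Since $\theta\neq2$, all pairs in $Y_h$ are absolutely irreducible. So this map is a torsor under the centralizer of $h$ in $PGL_2$, which is a one-dimensional torus. A point of the cubic over a field $K\supset k$, with $x\neq\pm2$, comes from a pair in $SL_2(K)$ if and only if the quaternion algebra
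\[
\mathcal Q:=(\theta-2,\ x^2-4)
\]
splits over $K$ \cite[\S3.6]{MR03}. Such a pair can be conjugated into $Y_h$ by an element of $GL_2(K)$, because $\theta\neq\pm2$.

The equation of the cubic can be written as
\[
(2x''-xx')^2-(x^2-4)x'^2=4(\theta+2-x^2).
\]
Over $k(x)$ this is a conic. By the identity $(\alpha,\beta)=(\alpha+\beta,-\alpha\beta)$, its Brauer class is
\[
(x^2-4,\ \theta+2-x^2)=\big(\theta-2,\ (x^2-4)(x^2-\theta-2)\big).
\]
So the cubic is birational, compatibly with $x$, to the surface $V$ of Theorem \ref{thm:chatelet} with $d=\theta-2$ and $P=(x^2-4)(x^2-\theta-2)$. The second factor of $P$ is irreducible, and $(d,P)=0$ on $V$. Hence $\operatorname{Br}V$ is generated by $\operatorname{Br}k$ and $\mathcal Q$.

As $V$ is projective, $\mathcal Q$ vanishes on $V(k_v)$ for all $v$ outside a finite set. Add this set to $S$. Since $Y_h$ is smooth and $Y_h(k)\neq\emptyset$, we can complete the given local points to a family of general points of $Y_h(k_v)$, one for each place $v$. The class $\mathcal Q$ vanishes at their images in $V$.

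By Theorem \ref{thm:chatelet}, there is a $k$-point of the cubic close to these images at all $v\in S$. At this point $\mathcal Q$ is split at every place, and hence split over $k$. So the fiber of $Y_h$ above it is isomorphic to a one-dimensional torus. This is a rational curve, and it contains a $k$-point approximating the given local points.
\end{proof}

\subsection{Rational representations}\label{subsec:consequences}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\noindent\textbf{(1)} The representation $\rho$ lies in $X_z(\mathbb R)$ for some central $z\in\widetilde G(\mathbb R)$. As $G$ is split, the center of $\widetilde G$ is a product of groups $\mu_m$, so $z$ is rational. By Lemma \ref{lem:basic}, $\rho$ is a smooth point. Now apply Theorem \ref{thm:SLn} or Theorem \ref{thm:large}.

\noindent\textbf{(2)} For $p\nmid n$, the trace form on $\mathfrak{sl}_n(\mathbb F_p)$ is nondegenerate, and $\rho_p$ fixes no nonzero vector of $\mathfrak{sl}_n$. As in Lemma \ref{lem:basic}, the map $\prod_i[a_i,b_i]$ is therefore smooth at $\rho_p$. By Hensel's lemma, the lifts of $\rho_p$ to $\mathbb Z_p$ form a nonempty open subset of $X_1^{\sm}(\mathbb Q_p)$. The point $\rho_\infty$ is smooth as well, so Theorem \ref{thm:SLn} applies.
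\end{proof}

\subsection{Further directions}\label{subsec:further}

Two cases of Problem \ref{prob:WA} remain open.
\begin{enumerate}
\item \emph{Small genus for groups other than $SL_n$.} Proposition \ref{prop:face} and Lemma \ref{lem:action} hold for every $g\geq2$. However, a general $\Gm^g$-orbit can meet $X'$ only if $g\geq\dim U$. So better estimates in the circle method alone cannot reach every genus.
\item \emph{Groups that are not quasi-split.} The rescaling of the handles makes sense for any parabolic subgroup conjugate to its opposite. The analogue of \eqref{eq:torus} is then an equation in a nonabelian Levi subgroup, for which we have no substitute for Lemma \ref{lem:tau}. For anisotropic groups the method does not apply.
\end{enumerate}

\appendix

\section{Systems of forms in many variables}\label{app:forms}

We use the terminology of Definition \ref{def:regular}. The first result that we quote is due to Browning and Heath-Brown \cite{BHB17} over $\mathbb Q$, and to Frei and Madritsch in general.

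\begin{theorem}[{\cite[Thm.~1.1]{FM17}}]\label{thm:FM}
For all $D$ and $r$, there is a constant $C_0$ with the following property. Let $k$ be a number field, and let $\fn\subset\cO$ be a nonzero ideal. Let $P$ be a system of $r$ polynomials over $\cO$ in $s$ variables, of degrees between $2$ and $D$, whose system $F$ of leading forms is $C_0$-regular. Let $\mathcal B$ be a box in the unit cube of $(k\otimes_{\mathbb Q}\mathbb R)^s$, with respect to a $\mathbb Z$-basis of $\fn$. Assume that
\begin{itemize}
\item $P$ has a nonsingular zero in $(\fn\cO_v)^s$ for every finite place $v$, and
\item $F$ has a nonsingular zero in the interior of $\mathcal B$.
\end{itemize}
Then $P$ has a zero in $\fn^s\cap H\mathcal B$ for all sufficiently large real numbers $H$.
\end{theorem}

The theorem in \cite{FM17} is an asymptotic formula for the number of such zeros, whose leading constant is positive under the two local assumptions. Its numerical hypothesis asks that certain linear combinations of the numbers $1/\codim Z_d$ be less than $1$. The coefficients are bounded in terms of $D$ and $r$, so the hypothesis holds when $C_0$ is large.

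The second result follows from Brauer's reduction to diagonal forms, together with Birch's bound for diagonal forms, which is uniform in the field.

\begin{theorem}[{\cite{Bra45,Bir64}}]\label{thm:brauer}
For all $D$ and $r$, there is a constant $C_1$ such that, over every finite extension of any $\mathbb Q_p$, any $r$ forms of positive degree at most $D$ in at least $C_1$ variables have a nontrivial common zero.
\end{theorem}

The next proposition is a standard consequence. Part (3) follows the argument of Skinner \cite{Ski97}.

\begin{proposition}\label{prop:circle}
Put $C(D,r):=\max(C_0,\,C_1+r,\,2r+1)$. Let $F$ be a $C(D,r)$-regular system of $r$ forms in $s$ variables over a number field $k$, of degrees between $2$ and $D$.
\begin{enumerate}
\item Over $\bar k$, the system has a nonsingular zero all of whose coordinates are nonzero.
\item The system has a nonsingular zero over $k_v$ for every finite place $v$.
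\item Let $S$ be a finite set of places containing the archimedean ones. For $v\in S$, let $\sigma_v\in k_v^s$ be a nonsingular zero. Then $F$ has a zero in $\mathbb P^{s-1}(k)$ arbitrarily close to $[\sigma_v]$ for all $v\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $C=C(D,r)$ and $F=(f_1,\cdots,f_r)$. Fix a vector $e\in\bar k^s$, and let $\Gamma_e$ be the set of points $\sigma$ such that
\[
\sum_j\kappa_j\nabla f_j(\sigma)=e\qquad\text{for some }\kappa\in\bar k^r\setminus\{0\}.
\]

\smallskip
\noindent\textbf{Claim.} $\dim\Gamma_e\leq s-C+r$.

\smallskip
Fix $\kappa\neq0$, and let $d$ be the largest degree of a form $f_j$ with $\kappa_j\neq0$. The displayed equations have degree at most $d-1$ in $\sigma$, and $d-1\geq1$. Their homogeneous parts of degree $d-1$ define a subset of $Z_d$. Intersecting with the hyperplane at infinity, we see that their solution set has dimension at most $\dim Z_d\leq s-C$. Letting $\kappa$ vary proves the claim.

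\smallskip
\noindent\textbf{(1)} The zero set of $F$ is nonempty, and its components have dimension at least $s-r>s-C+r$. So a general point $\sigma$ of a component lies neither in $\Gamma_0$ nor in any $\Gamma_{e_i}$, where $e_1,\cdots,e_s$ is the standard basis. In particular, $\sigma$ is a nonsingular zero. If the component were contained in the $i$-th coordinate hyperplane, then $e_i$ would be a linear combination of the gradients at $\sigma$, which is excluded.

\noindent\textbf{(2)} The set $\Gamma_0$ is a closed cone of codimension at least $C-r\geq C_1$. Choose a $k$-linear subspace of dimension $C_1$ that meets $\Gamma_0$ only at the origin. By Theorem \ref{thm:brauer}, it contains a nontrivial zero over $k_v$, and this zero is nonsingular.

\noindent\textbf{(3)} After scaling, we may assume that $F$ has coefficients in $\cO$, and that $\sigma_v$ is integral for each finite $v\in S$. Let $\fn$ be a product of high powers of the primes in $S$. Choose $\sigma^0\in\cO^s$ with $\sigma^0-\sigma_v\in(\fn\cO_v)^s$ for each finite $v\in S$, and put $P(\sigma):=F(\sigma^0+\sigma)$. The leading forms of $P$ are $F$. The system $P$ has a nonsingular zero in $(\fn\cO_v)^s$ at every finite place: by construction if $v\in S$, and by (2) otherwise.

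Scale $(\sigma_v)_{v\mid\infty}$ by a positive real number so that it lies in the interior of the unit cube, and let $\mathcal B$ be a small box around it. For large $H$, Theorem \ref{thm:FM} gives a zero $\sigma^0+\sigma$ of $F$ with $\sigma\in\fn^s\cap H\mathcal B$. This zero is close to $\sigma_v$ at the finite places of $S$. At the archimedean places, $(\sigma^0+\sigma)/H$ is close to the scaled $\sigma_v$. So it defines the required point of $\mathbb P^{s-1}(k)$.
\end{proof}

\end{document}
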